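\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of $L^p$-improving for mixed homogeneous hypersurfaces]
{A short proof of $L^p$-improving for averages over mixed homogeneous
polynomial hypersurfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p-L^q$ estimates of Dendrinos and Zimmermann
for averages over graphs of mixed homogeneous polynomials in $\R^3$. It rests
on one dyadic family of strips and two changes of variables, and it uses no
oscillatory integrals. The same argument gives the interior of the optimal
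region found by Schwend.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the $L^p-L^q$ mapping properties of convolution with
surface measure on the graph of a mixed homogeneous polynomial of two variables.

For hypersurfaces of nonvanishing Gaussian curvature such estimates go back to
Strichartz \cite{Str} and Littman \cite{Lit}. Convex hypersurfaces of finite
type were studied by Iosevich, Sawyer and Seeger \cite{ISS}, and homogeneous
polynomials by Ferreyra, Godoy and Urciuolo \cite{FGU,U}. The theorem that we
reprove is due to Dendrinos and Zimmermann \cite{DZ}. Their proof combines
bidyadic decompositions with oscillatory integral estimates, in a series of
cases, and requires a classification of the polynomials of small homogeneous
distance. Schwend \cite{Sch} later determined the exact restricted weak type
region, endpoints included, by a longer argument based on Christ's method of
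refinements \cite{Chr}.

Both proofs take as an input the $L^{4/3}\to L^4$ estimate for affine surface
measure of Oberlin \cite{Ob} and Gressman \cite{G13}. We do not assume that
estimate. We use instead the elementary mechanism behind it, which turns a bound
for the measure of the set where $\nabla\varphi$ lies in a rectangle into an
$L^p$-improving inequality \cite{G11,G22}. Applied along the orbits of the
dilation group, this mechanism settles in a few lines the cases in which the
results of \cite{DZ} were not optimal. The only results quoted without proof are
B\'ezout's theorem and the Marcinkiewicz interpolation theorem.

\section{Statements of results}

Throughout, $\varphi$ is a real polynomial on $\R^2$ that is not a monomial and
satisfies
\[
\nabla\varphi(0)=0,\qquad
\varphi(t^{\kappa_1}y_1,t^{\kappa_2}y_2)=t\varphi(y)\quad(t>0),
\]
where $\kappa_1,\kappa_2>0$ and $\kappa_1\ne\kappa_2$. We may assume that
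$\kappa_1<\kappa_2$. Put $\Phi(y)=(y_1,y_2,\varphi(y))$ and
\[
\A f(x)=\int_{\R^2}f(x-\Phi(y))\psi(y)\,dy,
\]
where $0\le\psi\le1$ is a smooth function supported in $[-1,1]^2$. We write
$\varphi_i=\partial_i\varphi$, $w=\det\varphi''$ and
$d_h=1/(\kappa_1+\kappa_2)$.

Since $\varphi$ contains two distinct monomials,
$(\kappa_1,\kappa_2)=(s/m,r/m)$ for positive integers $m$ and $s<r$ with
$\gcd(r,s)=1$. Let $D_ty=(t^sy_1,t^ry_2)$, and say that a polynomial $g$ has
\emph{weight} $\mu$ if $g\circ D_t=t^\mu g$. The weights of $\varphi_1$,
$\varphi_2$ and $w$ are, respectively,
\[
a=m-s,\qquad b=m-r,\qquad 2(m-r-s)=(2d_h-2)(r+s).
\]
Neither $\varphi_i$ vanishes identically, and both vanish at the origin, so
$a>b>0$.

The exponents of the monomials in a nonzero polynomial $g$ of weight $\mu$ differ
by multiples of $(r,-s)$. Hence $g$ is a monomial times a binary form in
$y_1^r,y_2^s$, and (cf.\ \cite[Proposition 2.2]{IM})
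\begin{equation}\label{factor}
g=Cy_1^{\nu_1}y_2^{\nu_2}\prod_l(y_2^s-\lambda_ly_1^r)^{n_l},
\qquad \mu=s\nu_1+r\nu_2+rs\sum_l n_l,
\end{equation}
with distinct nonzero complex numbers $\lambda_l$. The \emph{real roots} of $g$
are the curves defined by the real factors in \eqref{factor}. We give each root
the weight of its factor, which is $s$, $r$ or $rs$. Away from the origin these
curves are smooth and disjoint, and the multiplicity of a root is the order of
vanishing of $g$ at any of its points.

From now on $\nu_1,\nu_2$ refer to $g=\varphi$, and $\nu=\max\{\nu_1,\nu_2\}$.
Let $N$ be the largest multiplicity of a real root of $\varphi$ other than the
axes, and let $T$ be the largest multiplicity of a real root of $w$. Either
number is $0$ if there is no such root.

\begin{theorem}[{\bf Dendrinos and Zimmermann}]\label{main}
Write $(u,v)=(1/p,1/q)$. Suppose that
\begin{gather}
v\le u,\qquad v\ge3u-2,\qquad v\ge \frac u3,\label{tri}\\
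u-v<\frac1{d_h+1},\label{cdh}
\end{gather}
and that the following conditions hold as well.
\begin{itemize}
\item[(a)] When $N\ge d_h+1/2$:
\begin{equation}\label{ca}
u-v<\frac1N,\qquad v>\frac{(N+1)u-1}{N+2},\qquad v>\frac{(N+2)u-2}{N+1}.
\end{equation}
\item[(b)] When $N<d_h+1/2$ and $\nu\ge d_h$:
\begin{equation}\label{cb}
u-v<\frac1{\nu+1}.
\end{equation}
\item[(c)] When $N<d_h+1/2$, $\nu<d_h$, and the real root of $w$ of multiplicity
$T$ is an axis or a root of $\varphi$:
\begin{equation}\label{cc}
v>\frac{(T+3)u-1}{2T+5},\qquad v>\frac{2T+5}{T+3}\,u-1.
\end{equation}
\item[(d)] When $N<d_h+1/2$, $\nu<d_h$, and that root is neither an axis nor a
root of $\varphi$:
\begin{equation}\label{cd}
v>\frac53u-\frac{2T+12}{3T+12},\qquad v>\frac35u-\frac4{T+4}.
\end{equation}
\end{itemize}
Then $\A$ is bounded from $L^p(\R^3)$ to $L^q(\R^3)$.
\end{theorem}

We prove the following stronger statement.

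\begin{theorem}\label{strong}
Theorem \ref{main} remains true if \eqref{cd} is deleted, and \eqref{cc} is
imposed only when $T>2d_h-2$ and the root of multiplicity $T$ is an axis $y_i=0$
on which $\varphi_i$ vanishes.
\end{theorem}

Theorem \ref{strong} also follows from \cite{Sch}, where it is shown that this
region is optimal up to its boundary. We do not recover the endpoint estimates of
that paper. The second condition in \eqref{cd} is given as in the arXiv version of
\cite{DZ}; the dual of the first would have $4/(5T+20)$ in place of $4/(T+4)$.
Theorem \ref{strong} covers both readings.

All the algebra that we need is contained in the next lemma.

\begin{lemma}\label{roots}
We have $w\not\equiv0$ and $d_h\ge1$. Suppose that $w$ vanishes to order
$T_0>2d_h-2$ at a point $y^0\in\partial[-1,1]^2$. Then $T_0=T$, no other real
root of $w$ has this multiplicity, and one of the following holds.
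\begin{itemize}
\item[(i)] $\varphi_1(y^0)\varphi_2(y^0)\ne0$ and $T\le3d_h-3$.
\item[(ii)] We are in part \textup{(a)} and $T=2N-3$. At $y^0$, $\varphi$
vanishes to order $N$, and both $\varphi_1$ and $\varphi_2$ to order $N-1$.
\item[(iii)] We are in part \textup{(b)} and $T=2\nu-2$.
\item[(iv)] We are in part \textup{(c)}, $y^0$ lies on an axis $y_i=0$, and
$\varphi_i(y^0)=0\ne\varphi_j(y^0)$, where $\{i,j\}=\{1,2\}$.
\end{itemize}
\end{lemma}

The proof of Theorem \ref{strong} runs as follows. Condition \eqref{cdh} allows us
to scale away from the origin, after which it suffices to study strips of width
$\delta$ along one orbit of $D_t$. On such a strip we have the trivial estimate,
an estimate at $(u,v)=(\frac34,\frac14)$, and in cases (i), (ii) and (iv) one
further estimate. Interpolation gives a bound $\delta^e$, where $e$ is piecewise
affine in $(u,v)$, and the hypotheses of the theorem ensure that $e>0$.

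Interpolation between the trivial, $L^{4/3}\to L^4$ and $L^{3/2}\to L^3$
estimates on dyadic pieces is the scheme of both \cite{DZ} and \cite{Sch}. The use
of scaling and the division into the cases (i)--(iv) are close to \cite{Sch}. It
was Schwend who observed that in case (i), which he calls twisted, the image of a
strip under $\nabla\varphi$ is far from convex and that this leads to a gain. Our
simplification is to express that gain by the single estimate \eqref{twist}, which
suffices because $T\le3d_h-3$, and to derive every nontrivial estimate on a strip
from Lemma \ref{key}.

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $\varphi$, on the
exponents and on $y^0$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. For a bounded
Borel set $U\subset\R^2$ let
\[
\A_Uf(x)=\int_Uf(x-\Phi(y))\,dy,\qquad
\|U\|_{u,v}=\sup_{E,F}\frac{1}{|E|^{u}|F|^{1-v}}\int_F\A_U\1_E,
\]
where $E,F\subset\R^3$ are Borel sets of finite positive measure. If
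$\|U\|_{1/p,1/q}<\infty$, then $\A_U$ is of restricted weak type $(p,q)$.

Section \ref{prelim} contains Lemma \ref{key}, and Section \ref{strips} the
reduction to strips. The strips are estimated in Sections \ref{small} and
\ref{large}, and Lemma \ref{roots} is proved in Section \ref{algebra}.

\section{A preliminary estimate}\label{prelim}

By B\'ezout's theorem, if $\Psi\colon\R^k\to\R^k$ is a polynomial map, then each
point has at most $(\deg\Psi)^k$ preimages at which $\det\Psi'\ne0$. The change of
variables formula therefore gives, for Borel sets $W$,
\begin{equation}\label{bezout}
\int_{\Psi^{-1}(W)}|\det\Psi'|\le(\deg\Psi)^k|W|.
\end{equation}
Let $\n(y)=(-\nabla\varphi(y),1)$, and let $e_1,e_2,e_3$ be the standard basis of
$\R^3$. Part (a) of the next lemma is a special case of results of Gressman
\cite{G11}, \cite[Theorem 1]{G22}, which develop the method of \cite{Chr,Ob}. We
include a full proof. Part (b) is a variant with one normal replaced by a fixed
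vector.

\begin{lemma}\label{key}
Let $U\subset\R^2$ be a bounded Borel set and let $B,L,\sigma>0$.
\begin{itemize}
\item[(a)] Suppose that $|\{y\in U:\nabla\varphi(y)\in R\}|\le B|R|^\sigma$ for
all rectangles $R$, of any orientation. Then
$\|U\|_{3/q,1/q}\lesssim B^{1/(\sigma q)}$, where $q=3+1/\sigma$.
\item[(b)] Fix $i\in\{1,2,3\}$ and put $J_i(y,y')=|\det(\n(y),\n(y'),e_i)|$.
Suppose that $|\Phi_i|\le L$ on $U$, and that
$|\{y'\in U:J_i(y,y')\le\eps\}|\le B\eps$ for all $y\in U$ and $\eps>0$. Then
$\|U\|_{2/3,1/3}\lesssim(BL)^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $E$ and put $\Omega_x=\{y\in U:x-\Phi(y)\in E\}$, so that
$\A_U\1_E(x)=|\Omega_x|$.

(a) Consider the map $(x,y,y',y'')\mapsto(x-\Phi(y),x-\Phi(y'),x-\Phi(y''))$ of
$\R^9$. Use $z=(x_1,x_2)-y$ as a variable in place of $y$, and likewise for
$y',y''$. Then $x-\Phi(y)=(z,x_3-\varphi((x_1,x_2)-z))$, and the last component
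has $x$-gradient $\n(y)$. So the absolute value of the Jacobian is
\[
J=|\det(\n(y),\n(y'),\n(y''))|=|\det(\zeta',\zeta'')|,
\]
where $\zeta'=\nabla\varphi(y')-\nabla\varphi(y)$ and
$\zeta''=\nabla\varphi(y'')-\nabla\varphi(y)$. By \eqref{bezout},
\begin{equation}\label{upper}
\int_{\R^3}\Big(\int_{\Omega_x^3}J\Big)dx\lesssim|E|^3.
\end{equation}
For fixed $y,y'$, the conditions $|\zeta''|\le|\zeta'|$ and $J\le\eps$ confine
$\nabla\varphi(y'')$ to a rectangle of area $4\eps$: its sides are $2|\zeta'|$ and
$2\eps/|\zeta'|$, the case $\zeta'=0$ being trivial. Since $J$ is symmetric in
$y',y''$, it follows that
\[
|\{(y,y',y'')\in\Omega_x^3:J\le\eps\}|\le2B(4\eps)^\sigma|\Omega_x|^2.
\]
For $|\Omega_x|>0$, choose $\eps\sim(|\Omega_x|/B)^{1/\sigma}$ so that the right
side equals $|\Omega_x|^3/2$. Then
$\int_{\Omega_x^3}J\gtrsim B^{-1/\sigma}|\Omega_x|^q$, and \eqref{upper} gives
$\|\A_U\1_E\|_q^q\lesssim B^{1/\sigma}|E|^3$. H\"older's inequality finishes the
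proof.

(b) By the same computation, the map $(x,y,y')\mapsto(x-\Phi(y),x-\Phi(y'),x_i)$
of $\R^7$ has Jacobian $\pm J_i$. It sends the set where $y,y'\in\Omega_x$ into
\[
\{(X,X',h)\in E\times E\times\R:|h-X_i|\le L\},
\]
so \eqref{bezout} gives $\int(\int_{\Omega_x^2}J_i)\,dx\lesssim L|E|^2$. By
hypothesis, $J_i>|\Omega_x|/(2B)$ on at least half of $\Omega_x^2$. Hence
$\|\A_U\1_E\|_3^3\lesssim BL|E|^2$, and we conclude as before.
\end{proof}

\section{Reduction to strips}\label{strips}

The quantity $\|U\|_{u,v}$ is monotone and countably subadditive in $U$, and it
vanishes on null sets. It is log-convex in $(u,v)$, being a supremum of log-affine
functions. Since $\int_F\A_U\1_E=\int_{-E}\A_U\1_{-F}$, we also have
\begin{equation}\label{dual}
\|U\|_{u,v}=\|U\|_{1-v,1-u},\qquad \|U\|_{1,1}=\|U\|_{0,0}\le|U|.
\end{equation}

Conditions \eqref{tri} describe the triangle $\Delta$ with vertices $O=(0,0)$,
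$O'=(1,1)$ and $P=(\frac34,\frac14)$. The region $\mathcal R$ of Theorem
\ref{strong} is relatively open in $\Delta$, and $P\notin\mathcal R$ because
$d_h\ge1$. We claim that it is enough to prove
\begin{equation}\label{rwt}
\|[-1,1]^2\|_{u,v}<\infty\qquad\text{for all }(u,v)\in\mathcal R.
\end{equation}
Indeed, $|\A f|\le\A_{[-1,1]^2}|f|$, and the case $u=v$ of the theorem is
Minkowski's inequality. Every other point of $\mathcal R$ lies strictly inside a
segment in $\mathcal R$ parallel to $OP$ or $O'P$. We may then apply the
Marcinkiewicz theorem \cite[Chapter V, \S3]{SW}: a linear operator of restricted
weak types $(p_0,q_0)$ and $(p_1,q_1)$, where $1<p_k\le q_k<\infty$, $p_0\ne p_1$
and $q_0\ne q_1$, is bounded from $L^p$ to $L^q$ whenever $(1/p,1/q)$ lies
strictly between $(1/p_0,1/q_0)$ and $(1/p_1,1/q_1)$.

Fix $(u,v)\in\mathcal R$. Dilating $E$ and $F$ by
$\operatorname{diag}(t^s,t^r,t^m)$ shows that
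\[
\|D_tU\|_{u,v}=t^{(r+s)(1-(d_h+1)(u-v))}\|U\|_{u,v},
\]
and the exponent is positive by \eqref{cdh}. Apart from the origin, $[-1,1]^2$ is
the union of the sets $D_{2^{-k}}V$, $k\ge0$, where
\[
V=\{D_ty:\tfrac12\le t\le1,\ y\in\partial[-1,1]^2\}.
\]
Thus \eqref{rwt} follows from $\|V\|_{u,v}<\infty$.

Parametrise a side of the square by $\Gamma(\tau)=(\pm1,\tau)$ or $(\tau,\pm1)$,
and use the coordinates $y=D_t\Gamma(\tau)$. The Jacobian of this change of
variables is a nonzero constant times $t^{r+s-1}$. Given $y^0=\Gamma(\tau_0)$ with
$|\tau_0|\le1$, define the strips
\[
S_\delta=\{D_t\Gamma(\tau):\tfrac12\le t\le1,\ \delta\le|\tau-\tau_0|\le2\delta\}.
\]
Summing over dyadic $\delta$ and using the compactness of $\partial[-1,1]^2$, we
see that it remains to find, for each $y^0$, an $e>0$ such that
\begin{equation}\label{goal}
\|S_\delta\|_{u,v}\lesssim\delta^e\qquad\text{for all sufficiently small }\delta.
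\end{equation}

A polynomial $g$ of weight $\mu$ equals $t^\mu g(\Gamma(\tau))$ in these
coordinates. If it vanishes to order $k$ at $y^0$, then $g\circ\Gamma$ vanishes to
order $k$ at $\tau_0$, and $|g|\sim\delta^k$ on $S_\delta$. In particular, with
$g_i=\varphi_i\circ\Gamma$,
\begin{equation}\label{gauss}
\nabla\varphi(D_t\Gamma(\tau))=(t^ag_1(\tau),\,t^bg_2(\tau)).
\end{equation}
We denote by $T_0\ge0$ the order of vanishing of $w$ at $y^0$.

\section{$T_0\le2d_h-2$}\label{small}

We begin with estimates that hold for every $T_0$. Since $|w|\sim\delta^{T_0}$ on
$S_\delta$, inequality \eqref{bezout} with $\Psi=\nabla\varphi$ gives
$|\{y\in S_\delta:\nabla\varphi(y)\in R\}|\lesssim\delta^{-T_0}|R|$. By
\eqref{dual} and Lemma \ref{key}(a) with $\sigma=1$,
\begin{equation}\label{basic}
\|S_\delta\|_O=\|S_\delta\|_{O'}\lesssim\delta,\qquad
\|S_\delta\|_P\lesssim\delta^{-T_0/4}.
\end{equation}
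By log-convexity, if $e$ is an affine function of $(u,v)$ and the bound in
\eqref{goal} holds at the vertices of a convex polygon, then it holds on the whole
polygon. Hence it holds on $\Delta$ with
\begin{equation}\label{generic}
e=1-\frac{T_0+4}{2}(u-v).
\end{equation}
If $T_0\le2d_h-2$, this is positive by \eqref{cdh}.

\section{$T_0>2d_h-2$}\label{large}

Now Lemma \ref{roots} applies, and $T_0=T$. In case (iii), the exponent
\eqref{generic} equals $1-(\nu+1)(u-v)$, which is positive by \eqref{cb}. The other
cases need one more estimate.

\subsection{Case (i)}
Here $|g_1(\tau)|\sim|g_2(\tau)|\sim1$ for $\tau$ near $\tau_0$. Fix such a $\tau$
and a rectangle $R$, and let $\ell$ be the measure of the set of
$t\in[\frac12,1]$ for which the point \eqref{gauss} lies in $R$. If $\ell>0$, this
set contains three points at mutual distances $\gtrsim\ell$. The corresponding
points $(t^b,t^a)$ lie on the graph of $\xi\mapsto\xi^{a/b}$, whose second
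derivative is $\sim1$ on $[2^{-b},1]$ because $a>b>0$. They therefore span a
triangle of area $\gtrsim\ell^3$. So do the three points \eqref{gauss}, and hence
$\ell\lesssim|R|^{1/3}$. Integration in $\tau$ gives
\[
|\{y\in S_\delta:\nabla\varphi(y)\in R\}|\lesssim\delta|R|^{1/3}.
\]
By Lemma \ref{key}(a) with $\sigma=1/3$ and by \eqref{dual},
\begin{equation}\label{twist}
\|S_\delta\|_{1/2,1/6}=\|S_\delta\|_{5/6,1/2}\lesssim\delta^{1/2}.
\end{equation}
These are the two points where the line $u-v=1/3$ meets the boundary of $\Delta$.
Interpolating with \eqref{basic} on either side of this line, we may take
\[
e=\begin{cases}
1-\frac32(u-v),& u-v\le\frac13,\\[2pt]
\frac12\big(T+3-3(T+2)(u-v)\big),& u-v\ge\frac13.
\end{cases}
\]
The first expression is at least $1/2$. The second is positive because, by
\eqref{cdh} and $T\le3d_h-3$,
\[
u-v<\frac1{d_h+1}\le\frac3{T+6}\le\frac{T+3}{3(T+2)};
\]
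the last inequality reduces to $T^2\ge0$.

\subsection{Cases (ii) and (iv)}
We apply Lemma \ref{key}(b) to obtain an estimate at $Q=(\frac23,\frac13)$.
Suppose that $h=t^cg(\tau)$, where $c\ne0$ and $|g|\sim1$ on $S_\delta$. Then
$|\partial_th|\sim1$, so that for all real $h_0$ and all $\eps>0$,
\begin{equation}\label{sub}
|\{y'\in S_\delta:|h(y')-h_0|\le\eps\}|\lesssim\delta\eps.
\end{equation}

In case (ii) we take $i=3$ and $h=\varphi_1/\varphi_2=t^{a-b}g_1/g_2$. On
$S_\delta$ we have $|\varphi_1|\sim|\varphi_2|\sim\delta^{N-1}$, so \eqref{sub}
applies and
\[
J_3(y,y')=|\det(\nabla\varphi(y),\nabla\varphi(y'))|
\sim\delta^{2N-2}|h(y)-h(y')|.
\]
Thus we may take $B\sim\delta^{3-2N}$. Since $|\Phi_3|=|\varphi|\sim\delta^N$ on
$S_\delta$, we obtain $\|S_\delta\|_Q\lesssim\delta^{1-N/3}$.

In case (iv) we take the index $i$ given by Lemma \ref{roots}, and $h=\varphi_j$.
Then \eqref{sub} applies, $J_i(y,y')=|h(y)-h(y')|$, and
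$|\Phi_i|=|y_i|\sim\delta$ on $S_\delta$. Thus we may take $B\sim L\sim\delta$, and
$\|S_\delta\|_Q\lesssim\delta^{2/3}$.

The point $Q$ divides $\Delta$ into three triangles. Interpolating with
\eqref{basic} on each of them, and recalling that $T=2N-3$ in case (ii), we obtain
the following values of $e$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{case (ii)}&\text{case (iv)}\\ \hline
OO'Q&1-N(u-v)&1-(u-v)\\
OQP&1-(N+1)u+(N+2)v&1-(T+3)u+(2T+5)v\\
O'QP&2-(N+2)u+(N+1)v&T+3-(2T+5)u+(T+3)v
\end{array}
\]
Positivity of the three entries for case (ii) is exactly \eqref{ca}. In case (iv)
the first entry is positive on $\Delta$, and positivity of the other two is exactly
\eqref{cc}. This proves \eqref{goal} in all cases, and with it Theorems
\ref{strong} and \ref{main}.

\section{The roots of a mixed homogeneous polynomial and of its Hessian
determinant}\label{algebra}

\begin{proof}[Proof of Lemma \ref{roots}]
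Let $y^0=\Gamma(\tau_0)$ be any point of $\partial[-1,1]^2$, and let $k_1,k_2,T_0$
be the orders of vanishing of $\varphi_1,\varphi_2,w$ at $y^0$. Taking Jacobians in
\eqref{gauss} at $t=1$ shows that $w\circ\Gamma$ is a nonzero constant multiple of
$ag_1g_2'-bg_1'g_2$. The lowest order terms at $\tau_0$ then give
\begin{equation}\label{order}
T_0=k_1+k_2-1\qquad\text{whenever }ak_2\ne bk_1.
\end{equation}
This applies in particular if exactly one of $k_1,k_2$ is zero. We also use Euler's
identity $m\varphi=sy_1\varphi_1+ry_2\varphi_2$. There are five possibilities, in
which $\{i,j\}=\{1,2\}$.

\medskip
\noindent\textit{Case 1: $y^0$ is off the axes and exactly one of $k_1,k_2$ is
zero.} One of $\varphi_1,\varphi_2$ has weight at most $m-s$ and a root of weight
$rs$ and multiplicity $T_0+1$. By \eqref{factor},
\[
0\le rT_0\le rsT_0\le m-s-rs\le(d_h-1)(r+s).
\]
Since $r+s<2r$, this gives $T_0\le2d_h-2$.

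\medskip
\noindent\textit{Case 2: $y^0$ is off the axes and $\nabla\varphi(y^0)=0$.} By
Euler's identity, this means that $y^0$ lies on a root of $\varphi$ of multiplicity
$n\ge2$. Both partial derivatives of $y_2^s-\lambda y_1^r$ are nonzero off the
axes, so $k_1=k_2=n-1$. As $a\ne b$, \eqref{order} gives $T_0=2n-3$.

\medskip
\noindent\textit{Case 3: $y^0$ lies on the axis $y_i=0$ and $\varphi(y^0)=0$.} Here
$\nu_i\ge1$ and $\varphi=Cy_i^{\nu_i}y_j^\beta+O(y_i^{\nu_i+1})$ with $C\ne0$.
Moreover $\beta\ge1$, since otherwise $\varphi$ would be a monomial. Hence
$k_i=\nu_i-1$ and $k_j=\nu_i$. Using $\kappa_i\nu_i+\kappa_j\beta=1$, we find
\[
|ak_2-bk_1|=m\,|(1-\kappa_i)\nu_i-(1-\kappa_j)(\nu_i-1)|
=m\kappa_j(\beta+\nu_i-1)\ne0,
\]
so $T_0=2\nu_i-2$.

\medskip
\noindent\textit{Case 4: $y^0$ lies on the axis $y_i=0$, $\varphi(y^0)\ne0$ and
$\varphi_i(y^0)=0$.} Euler's identity gives $\varphi_j(y^0)\ne0$, so $T_0=k_i-1$.

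\medskip
\noindent\textit{Case 5: $\varphi_1(y^0)\varphi_2(y^0)\ne0$.} By Euler's identity,
this is the only remaining possibility. If $y^0$ lies on the axis $y_i=0$, then
$\varphi$ contains monomials $y_j^\alpha$ and $y_iy_j^\beta$, so the weight of $y_j$
divides that of $y_i$. This forces $i=2$ and $s=1$. In particular the point $(0,1)$
belongs to Case 3 or Case 4, where $T_0$ is finite. Therefore $w\not\equiv0$, and
$d_h\ge1$ because the weight of $w$ is nonnegative. It also follows that in Case 5
any root of $w$ through $y^0$ has weight $rs$, whether or not it is an axis. By
\eqref{factor},
\[
T_0\le(2d_h-2)\Big(\frac1r+\frac1s\Big)\le3d_h-3.
\]

Now suppose that $T_0>2d_h-2$. This excludes Case 1. It also shows that $w$ is not
constant, so $d_h>1$. The weights of two distinct real roots add up to at least
$r+s$, while $w$ has weight $(2d_h-2)(r+s)$. By \eqref{factor}, every real root of
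$w$ not passing through $y^0$ therefore has multiplicity less than $2d_h-2$. In
particular $T_0=T$, and no other root has this multiplicity.

By Cases 2 and 3, a real root of $\varphi$ off the axes of multiplicity at least
$d_h+1/2$, or an axis with $\nu_i\ge d_h$, is a root of $w$ of multiplicity at
least $2d_h-2$. So every such root passes through $y^0$. In Case 2 we have
$n>d_h+1/2$, hence $n=N$, and (ii) holds. In Case 3 we have $\nu_i>d_h$, hence
$\nu_i=\nu$ and $N<d_h+1/2$, and (iii) holds. In Case 4 we have $\varphi(y^0)\ne0$,
hence $N<d_h+1/2$ and $\nu<d_h$, and (iv) holds. Case 5 gives (i).
\end{proof}

\end{document}
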